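\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ct}{\mathsf{t}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cpb}[2]{\{\!|#1,#2|\!\}}

\begin{document}

\begin{center}
\textbf{\Large A flat quantum Lax connection with a covariant $R$-matrix structure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\centerline{\bf Abstract}
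We construct the holonomy of the Lax form in the quantum sine-Gordon model on Minkowski space, for $\hbar\beta^2<4\pi$ and every mass parameter. The construction is nonperturbative and holds in the continuum. The holonomy between two points is a matrix of bounded operators and does not depend on the path. It satisfies an $RTT$ relation which has the same form, and the same $R$-matrix, for spacelike, null and timelike separation. The classical limit of this relation is the covariant Poisson bracket of Caudrelier and Stoppato. The results hold for a class of models which includes the affine Toda theories with imaginary coupling, and they have a converse: flatness forces the commutation relations of the quantum group, and the exchange relation forces the intertwining equations for $R$. As a by-product, we solve the quantum field equation by a Riemann-Hilbert factorization of free fields.

\section{Introduction}

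A classical integrable field theory in $1+1$ dimensions carries two structures. One is the flat connection $W(\lambda)=U(\lambda)\,dx+V(\lambda)\,dt$, which lives on spacetime. The other is the $r$-matrix, which is traditionally attached to a surface of constant time. Following the space-time duality observed in \cite{CK,ACDK}, Caudrelier and Stoppato \cite{CS} showed on three examples that the second structure also lives on spacetime. They proved that
\begin{equation}\label{CSbr}
\cpb{W_1(\lambda)}{W_2(\mu)}=[r_{12}(\lambda,\mu),W_1(\lambda)+W_2(\mu)]
\end{equation}
for a covariant Poisson bracket of one-forms. This was later extended to hierarchies and to general rational Lax pairs \cite{CS2,CSV}. The stated aim behind \eqref{CSbr} was quantum: to test covariant quantization on integrable models, and to relate it to the quantum $R$-matrix. This raises two questions. Does the interacting quantum field theory possess a flat connection? If so, which quantum relation has \eqref{CSbr}, including its $dt$ component, as its classical limit?

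Earlier work falls into three groups. The first is the quantum inverse scattering method \cite{FST}, which takes a precise form on a lattice. On light-cone lattices, the zero curvature equation becomes a Yang-Baxter equation \cite{FV,RT,MT}, and timelike Lax operators on a lattice were considered in \cite{DF}.

The second group works in the continuum with series of integrated vertex operators. Bazhanov, Lukyanov and Zamolodchikov introduced chiral monodromy matrices of this kind and derived their Yang-Baxter relation \cite{BLZ}. They also proposed transfer matrices for the massive theory \cite{BLZ4}. Runkel and his collaborators \cite{Ru,BuR,ARW} found an algebraic ``commutation condition'' under which such operators, wrapped around a cylinder, are conserved to all orders in perturbation theory. Four-dimensional Chern-Simons theory gives a related perturbative picture in terms of Wilson lines \cite{CWY}.

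The third group is constructive. Bahns, Fredenhagen and Rejzner \cite{BaR,BFR} built the sine-Gordon model on Minkowski space for $\hbar\beta^2<4\pi$, and left its integrable structure as an expectation. The higher local currents were then renormalized order by order in \cite{Za}.

In this paper we answer both questions for the sine-Gordon model in that range. For any two points $p',p$ we construct a matrix $T(p,p';\lambda)$ of bounded operators of the interacting theory. It is the ordered exponential of the Lax form along a path $\gamma$ from $p'$ to $p$, and it does not depend on $\gamma$. If $\gamma$ passes to the left of a second path $\gamma'$ with the same ends, then
\begin{equation}\label{introRTT}
R_{12}(\lambda/\mu)\;\cT\big[T_1(\gamma;\lambda)\,T_2(\gamma';\mu)\big]
=\cT\big[T_2(\gamma;\mu)\,T_1(\gamma';\lambda)\big]\;R_{12}(\lambda/\mu)\,,
\end{equation}
where $\cT$ denotes time ordering and $R$ is the six-vertex matrix. For spacelike separation, one path is later than the other and \eqref{introRTT} is the usual $RTT$ relation. For timelike separation, the two holonomies are interleaved. In both cases, the first order in $\hbar$ is the integral of \eqref{CSbr} along the path. Thus the covariant bracket measures the effect of exchanging two Wilson lines, whatever their direction.

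The algebraic mechanism comes from the works above. In particular, relation \eqref{Lax} below is the commutation condition of \cite{Ru,BuR} for free bosons. The analytic input is Rehren's observation \cite{Re} that smeared chiral vertex operators of weight at most $1/2$ are bounded. By scaling, their integrals are H\"older continuous in operator norm, with an exponent that exceeds $1/2$ exactly when $\hbar\beta^2<4\pi$. Young integration then defines both the holonomy and the time evolution as limits in norm, and identities between them need only be checked at lowest order. We are not aware of an earlier nonperturbative construction of the connection, or of \eqref{introRTT} for timelike paths.

Section \ref{gen} collects the analytic tools and defines the interacting theory. Section \ref{main} contains the main result, Theorem \ref{mainth}, and the solution of the field equation. Section \ref{ex} treats the sine-Gordon model, its classical limit, and the affine Toda theories. We end with the questions that remain open.

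\section{Generalities}\label{gen}

We use the coordinates $u=t+x$ and $v=t-x$, and consider a field $\Phi$ with values in $\R^N$ and Lagrangian
\begin{equation}\label{Lag}
\mathcal L=\frac1{8\pi}\big(\Phi_t^2-\Phi_x^2\big)+2\sum_j g_j\,e^{i\alpha_j\cdot\Phi}\,.
\end{equation}
The sum is finite, the $g_j$ are complex numbers, and the vectors $\alpha_j$ are distinct. \textbf{We assume throughout that $0<|\alpha_j|^2<1$.} We put $h_j=|\alpha_j|^2/2$ and fix $\eta$ with $1/2<\eta\le 1-h_j$ for all $j$. Planck's constant is absorbed in $\alpha_j$ and $g_j$ until Section \ref{ex}.

Intervals are compact, and $I_1\le I_2$ means that $y_1\le y_2$ for all $y_1\in I_1$, $y_2\in I_2$. A \emph{double cone} is a product $O=I\times J$ in the coordinates $(u,v)$. We call its corners south, west, east and north, with time running upwards. An \emph{edge} is a null segment, viewed as a degenerate double cone. We say that $O'$ is \emph{to the right of} $O$ if $u'\ge u$ and $v'\le v$ for all $(u,v)\in O$ and $(u',v')\in O'$.

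\subsection{Elements of the theory of vertex operators}

We recall the standard facts on the chiral field $\varphi$, see e.g. \cite[Section 2]{Re}. The vertex operators $V_a(y)={:}e^{ia\cdot\varphi(y)}{:}$, $a\in\R^N$, are operator valued distributions on a Hilbert space $\cK$. This space is the orthogonal sum of its charge sectors and has a cyclic vacuum $\Omega$. One has $V_a^*=V_{-a}$ and
\begin{gather}
\langle\Omega,V_{a_1}(y_1)\cdots V_{a_n}(y_n)\Omega\rangle
=\delta_{\sum a_k,0}\prod_{j<k}\big(0+i(y_j-y_k)\big)^{a_j\cdot a_k}\,,\label{corr}\\
V_a(y)V_b(y')=e^{i\pi a\cdot b\,\sgn(y-y')}\,V_b(y')V_a(y)\,,\qquad y\ne y'\,.\label{exch}
\end{gather}
The maps $V_a(y)\mapsto s^{|a|^2/2}V_a(sy+y_0)$, $s>0$, are implemented by unitaries. For a smooth compactly supported $\rho:\R\to\R^N$ there is also a Weyl unitary $\cW(\rho)=e^{i\varphi(\rho)}$, of charge $\int\rho$. It obeys \eqref{exch} with the exponent integrated against the charge density $\rho$.

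\begin{lemma}\label{bound}
Let $|a|\le1$. Then $\chi\mapsto V_a(\chi)$ extends to a continuous map from $L^2(I)$ to the bounded operators on $\cK$, and
$\|V_a(\chi)\|\le\sqrt{2\pi}\,|I|^{1-|a|^2/2}\,\|\chi\|_\infty$.
\end{lemma}
\begin{proof}
We recall the argument of \cite{Re} and keep track of the constant. Take an independent one-component vertex operator $V'_b$ with $|a|^2+b^2=1$. The field $\psi=V_a\otimes V'_b$ satisfies $\{\psi(y),\psi^*(y')\}=2\pi\delta(y-y')$, so $\|\psi(\chi)\|\le\sqrt{2\pi}\|\chi\|_2$. The matrix element of $V'_b(y)$ from the vacuum to the unit vector along $V'_b(i)\Omega'$ is $2^{b^2/2}(1-iy)^{-b^2}$, which has modulus at least $1$ on $[-1,1]$. Taking this matrix element in the second factor of $\psi$ gives $\|V_a(\chi)\|\le\sqrt{2\pi}\|\chi\|_2$ for $I=[-1,1]$. For general $I$, translation and dilation give continuity and the bound $\sqrt{4\pi}\,(|I|/2)^{1-|a|^2/2}\|\chi\|_\infty$.
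\end{proof}

The free field is $\Phi=\varphi(u)+\bar\varphi(v)$, where barred operators act on the second factor of $\cK\otimes\cK$. Its Hilbert space $\cH_0$ is the subspace on which the two charges agree.

The ends of an open Wilson line carry external sources, and we enlarge the space to accommodate them. A configuration of sources is a finitely supported map $\nu:\R^2\to\R^N$. Put $\cH=\bigoplus_\nu\cK\otimes\cK$, so that $\cH_0$ lies in the summand $\nu=0$. On the summand $\nu$, we shift $\varphi$ and $\bar\varphi$ by the step functions
\[
\theta_\nu(y)=\frac\pi2\sum_p\nu(p)\sgn(u_p-y)\,,\qquad
\bar\theta_\nu(y)=-\frac\pi2\sum_p\nu(p)\sgn(v_p-y)\,.
\]
That is, $V_a(\chi)$ acts there as $V_a(e^{ia\cdot\theta_\nu}\chi)$ and $\cW(\rho)$ acts as $e^{i\int\rho\cdot\theta_\nu}\cW(\rho)$, and likewise for barred operators. Lemma \ref{bound} and \eqref{exch} remain valid on $\cH$. For $w\in\R^N$, let $D_w(p)$ be the unitary which maps each summand $\nu$ identically to the summand $\nu+w\delta_p$. These operators commute with each other, and for $p=(u,v)$
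\begin{equation}\label{DV}
\begin{aligned}
D_w(p)^{-1}V_a(y)D_w(p)&=e^{\frac{i\pi}2a\cdot w\,\sgn(u-y)}\,V_a(y)\,,\\
D_w(p)^{-1}\bar V_a(y)D_w(p)&=e^{-\frac{i\pi}2a\cdot w\,\sgn(v-y)}\,\bar V_a(y)\,.
\end{aligned}
\end{equation}
So $D_w(p)$ acts on the fields like the exponential $e^{-iw\cdot(\varphi(u)-\bar\varphi(v))/2}$ of the dual field. The sources will be removed in Proposition \ref{phys}.

For $O=I\times J$, consider products of the following operators: $V_a(\chi)$ with $|a|<1$ and $\cW(\rho)$, supported in $I$; their barred versions, supported in $J$; and the operators $D$ at points of $O$. Such a product has a total unbarred charge $c$, a total barred charge $\bar c$ and a total source weight $w$. Let $\cF(O)$ be the norm closed span of the products with $w=c-\bar c$.

\begin{lemma}\label{loc}
If $O'$ is to the right of $O$, then $\cF(O)$ and $\cF(O')$ commute.
\end{lemma}
\begin{proof}
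By continuity in $L^2$, \eqref{exch} applies to supports which touch. For two products $A$ and $A'$ as above, \eqref{exch} and \eqref{DV} give $A'A=e^{i\pi\delta}AA'$ with
\[
\delta=c\cdot c'-\bar c\cdot\bar c'-\tfrac12w'\cdot(c+\bar c)-\tfrac12w\cdot(c'+\bar c')=0\,.\qedhere
\]
\end{proof}

We write $Q_j(I)=\int_IV_{\alpha_j}$ and $\bar Q_j(J)=\int_J\bar V_{\alpha_j}$. Their norms are $O(|I|^\eta)$ and $O(|J|^\eta)$. For $|I|>0$ the vectors $Q_j(I)\Omega$ are linearly independent, since they are nonzero by \eqref{corr} and have different charges.

\subsection{Elements of product integration}

Let $A$ be an additive function of the subintervals of a fixed interval, with values in the bounded operators on a Hilbert space, such that $\|A(I)\|\le C|I|^\eta$. The next lemma is the multiplicative form of Young's integral \cite{Yo,FPM}.

\begin{lemma}\label{young}
The limit $E_A(I)=\lim\,(1+A(I_n))\cdots(1+A(I_1))$, over partitions $I_1\le\dots\le I_n$ of $I$ with mesh tending to zero, exists in norm. It is the unique function with
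\begin{equation}\label{mult}
E_A(I_1\cup I_2)=E_A(I_2)E_A(I_1)\,,\qquad E_A(I)=1+A(I)+O(|I|^{2\eta})\,,
\end{equation}
where $I_1\le I_2$ are adjacent. Its inverse is $\lim\,(1-A(I_1))\cdots(1-A(I_n))$. All bounds and rates of convergence depend only on $C$, $\eta$ and the length of the fixed interval.
\end{lemma}
\begin{proof}
For short $I$ we show by induction on $n$ that the products have norm at most $2$ and equal $1+A(I)+O(|I|^{2\eta})$. Some two neighbours among $n$ subintervals have total length at most $2|I|/(n-1)$. Merging them changes the product by at most $4C^2(2|I|/(n-1))^{2\eta}$. Since $2\eta>1$, these bounds are summable in $n$, which closes the induction. By telescoping, changing each factor by $O(|I_k|^{2\eta})$ changes the product by $O(\mathrm{mesh}^{2\eta-1})$, for $I$ of any length. This gives convergence and uniqueness. It also gives the inverse, because $E_A(I)^{-1}=1-A(I)+O(|I|^{2\eta})$.
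\end{proof}

It follows that $E_{zA}$ is entire in $z$, and that $E_A$ is unitary if $A^*=-A$. We shall use two rules.

\smallskip\noindent\textbf{Product rule.} If $A(I_1)$ commutes with $B(I_2)$ whenever $I_1\le I_2$, then $E_AE_B=E_{A+B}$. Indeed, $E_AE_B$ then satisfies \eqref{mult} for $A+B$.

\smallskip\noindent\textbf{Phase rule.} If two numerical matrices satisfy $\mathsf{xy}=e^{i\pi\alpha_j\cdot\alpha_k}\mathsf{yx}$, then $\mathsf xQ_j(I_1)$ commutes with $\mathsf yQ_k(I_2)$ for $I_1\le I_2$. The same holds for $\bar Q$. This follows from \eqref{exch}.

\subsection{Scattering operators and interacting fields}\label{inter}

Put $X(I\times J)=\sum_jg_jQ_j(I)\bar Q_j(J)$. This is the interaction term of \eqref{Lag} integrated over $I\times J$. Define
\begin{equation}
S(I\times J)=E_{iX(I\times\,\cdot\,)}(J)\ \in\ \cF(I\times J)\,.
\end{equation}

\begin{proposition}\label{Smat}
The operator $S(O)$ is invertible and entire in the $g_j$. It is unitary if the potential is real. If a null line cuts $O$ into an earlier part $O_1$ and a later part $O_2$, then $S(O)=S(O_2)S(O_1)$. The Taylor series of $S(O)$ is the Dyson series of \eqref{Lag} with the interaction confined to $O$.
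\end{proposition}
\begin{proof}
The first two claims, and the factorization for a cut in $J$, follow from Lemma \ref{young}. If $I_1\le I_2$ and $J_1\le J_2$, then $I_2\times J_1$ is to the right of $I_1\times J_2$. So Lemma \ref{loc} and the product rule give the factorization for a cut in $I$.

The term of order $n$ is the limit of $i^n\sum_{k_1<\dots<k_n}X(I\times J_{k_n})\cdots X(I\times J_{k_1})$. Between vectors generated from the vacuum by smoothly smeared fields, this is an integral of kernels bounded by multiples of $\prod_{j<k}|(u_j-u_k)(v_j-v_k)|^{a_j\cdot a_k}$, with all $|a_j|<1$. They are integrable by power counting: in either variable, a cluster of $l\ge2$ points has degree at least $-\frac12\sum|a_j|^2>-(l-1)$. By dominated convergence, the limit is the integral of the product of interaction densities ordered by $v$. This order differs from time order only on spacelike pairs, which commute.
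\end{proof}

Thus $S$ sums the series studied in \cite{BaR,BFR}, with a sharp cutoff. We now switch on the interaction in a large double cone $\OO$. A \emph{slice} of a double cone is a path of edges from its west to its east corner, along which $u$ does not decrease and $v$ does not increase. For a slice $\Sigma$ of $\OO$, divide the region below $\Sigma$ by a null grid. Let $S_\Sigma$ be the product of the $S(O)$ over its cells, with later cells on the left. By Lemma \ref{loc} and Proposition \ref{Smat}, it depends neither on the order of spacelike cells nor on the grid.

If $\sigma$ is a slice of $O\subset\OO$ and $A\in\cF(O)$, the corresponding \emph{interacting operator} is
\begin{equation}
A^\sigma=S_\Sigma^{-1}A\,S_\Sigma\,,
\end{equation}
where $\Sigma$ is any slice of $\OO$ which extends $\sigma$. Two choices of $\Sigma$ are related by adding and removing cells to the left or right of $O$, so they give the same result. Interacting operators in two double cones, one to the right of the other, commute, because a common $\Sigma$ can be used.

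If $\OO$ is enlarged, we can extend all its slices by the same two pieces. Every $S_\Sigma$ is then multiplied on the right by one invertible operator, so all the $A^\sigma$ undergo one common conjugation. Hence the algebra which they generate does not depend on $\OO$. The union of these algebras is the algebra of the interacting theory on Minkowski space, as in \cite{BFR}.

\section{The main result: A flat quantum connection with $R$-matrix structure}\label{main}

Let $M=\bigoplus_wM_w$ be a finite-dimensional space graded by weights $w\in\R^N$, and let $H$ be the weight operator. Put $K_j^s=e^{i\pi s\,\alpha_j\cdot H}$. Let $e_j$ and $f_j$ be operators on $M$ which change the weight by $\alpha_j$ and $-\alpha_j$ respectively. The one-form that we quantize is
\begin{equation}\label{W}
W=-\tfrac i2H\cdot(\Phi_u\,du-\Phi_v\,dv)+\sum_je^{i\alpha_j\cdot\Phi/2}\,(e_j\,du+f_j\,dv)\,.
\end{equation}
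For a classical free field, the gauge transformation $e^{-iH\cdot(\varphi-\bar\varphi)/2}$ produces $W$ from the form $\sum_j(e_je^{i\alpha_j\cdot\varphi}du+f_je^{i\alpha_j\cdot\bar\varphi}dv)$. Accordingly, we put
\[
P=E_{\sum_je_jQ_j}\,,\qquad \bar P=E_{\sum_jf_j\bar Q_j}\,,
\]
and we let $D(p)$ act on $M_w\otimes\cH$ as $D_w(p)$.

\begin{definition}
For a future directed edge $\epsilon$ from $p'$ to $p$, set
\[
L(\epsilon)=\begin{cases}D(p)\,P(I)\,D(p')^{-1}&\text{if }\epsilon=I\times\{v\}\,,\\
D(p)\,\bar P(J)\,D(p')^{-1}&\text{if }\epsilon=\{u\}\times J\,.\end{cases}
\]
The entries of $L(\epsilon)^{\pm1}$ lie in $\cF(\epsilon)$. The \textbf{quantum holonomy} $T(\epsilon)$ is the interacting operator $L(\epsilon)^\epsilon$. The reversed edge has holonomy $T(\epsilon)^{-1}$. For a path $\gamma$ made of finitely many edges, $T(\gamma)$ is the product of their holonomies, with the first edge on the right.
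\end{definition}

By \eqref{mult}, subdividing an edge does not change $T(\gamma)$.

\begin{definition}
We call $M$ a \textbf{Lax module} if
\begin{equation}\label{Lax}
[e_j,f_k]=i\,\delta_{jk}\,g_j\,(K_j-K_j^{-1})\,.
\end{equation}
The module $M(\lambda)$ is obtained by replacing $e_j,f_j$ by $\lambda e_j,\lambda^{-1}f_j$. On $M\otimes M'$, the generators $\mathsf x=e_j,f_j$ act by $\Delta\mathsf x=\mathsf x\otimes K_j^{1/2}+K_j^{-1/2}\otimes\mathsf x$.
\end{definition}

Up to normalization, these are the commutation relations and the coproduct of Drinfeld and Jimbo \cite{Ji}. Both operations preserve \eqref{Lax}. We write $\Delta^{\rm op}$ for the opposite coproduct.

It remains to define the time ordered product. A path is \emph{rightward} if $u$ does not decrease and $v$ does not increase along it. It is \emph{future directed} if neither decreases. Any two points, taken in a suitable order, are joined by a path of one of these types. An \emph{ordered pair} $(\gamma,\gamma')$ consists of two paths of the same type, with the same ends, such that $\gamma$ is weakly on the left-hand side of $\gamma'$. So $\gamma$ is nowhere below $\gamma'$ in the rightward case, and nowhere at larger $x$ in the future directed case.

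\begin{definition}\label{Tord}
Let $T_1$ and $T_2$ be the holonomies for $M$ and $M'$, and put an ordered pair $(\gamma,\gamma')$ on a null grid. Expand $T_1(\gamma)$ and $T_2(\gamma')$ in the entries of their edge factors. In each term, place the entry on an edge $\epsilon'$ to the left of the entry on $\epsilon$ whenever $\epsilon'$ meets the open future of $\epsilon$. On a common edge, regard $\gamma$ as slightly displaced to its left: its entry is the later one, unless the edge is traversed with $v$ increasing. The result is denoted by $\cT[T_1(\gamma)T_2(\gamma')]$.
\end{definition}

To see that this makes sense, number the grid lines in both directions, and let $\tau(\epsilon)$ be the sum of the two numbers at the past end of $\epsilon$. If $\epsilon'$ meets the open future of $\epsilon$, then $\tau(\epsilon')>\tau(\epsilon)$, so the required order exists. If two distinct edges are unrelated, then one is to the right of the other and their entries commute.

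\begin{theorem}\label{mainth}
For every choice of the couplings $g_j$, the following statements hold.
\begin{enumerate}
\item[(a)] \textbf{Zero curvature.} The holonomy $T(\gamma)$ depends only on the ends of $\gamma$ if and only if $M$ is a Lax module. We then denote it by $T^M(p,p')$. It is bounded and invertible, and $T^{M(\lambda)}(p,p')$ is holomorphic in $\lambda\in\C^*$.
\item[(b)] \textbf{Covariant $RTT$ relation.} For Lax modules $M,M'$ and every ordered pair of paths from $p'$ to $p$,
\begin{equation}\label{fusion}
\cT[T_1(\gamma)T_2(\gamma')]=T^{M\otimes M'}(p,p')\,.
\end{equation}
A weight preserving matrix $R$ on $M\otimes M'$ satisfies
\begin{equation}\label{RTT}
R\;\cT[T_1(\gamma)T_2(\gamma')]=\cT[T_2(\gamma)T_1(\gamma')]\;R
\end{equation}
for all ordered pairs if and only if $R\,\Delta\mathsf x=\Delta^{\rm op}\mathsf x\,R$ for all $\mathsf x=e_j,f_j$. For rightward paths, \eqref{RTT} reads $RT_1T_2=T_2T_1R$.
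\item[(c)] \textbf{Locality and covariance.} The entries of $T^M(p,p')$ commute with all interacting operators to the left or right of a double cone containing $p$ and $p'$. Translations and boosts act by automorphisms of the interacting algebra. The map $\Lambda(u,v)=(su+u_0,s^{-1}v+v_0)$ sends $T^M(p,p')$ to the holonomy from $\Lambda p'$ to $\Lambda p$, with $e_j,f_j$ replaced by $s^{h_j-1}e_j$, $s^{1-h_j}f_j$.
\end{enumerate}
\end{theorem}

The proof rests on two identities, one for a cell and one for an edge. Let $S^\pm(O)$ be the operator on $M\otimes\cH$ obtained from $S(O)$ by replacing $g_j$ with $g_jK_j^{\pm1}$.

\begin{proposition}\label{cell}
The identity
\begin{equation}\label{YB}
P(I)\,S^-(I\times J)\,\bar P(J)=\bar P(J)\,S^+(I\times J)\,P(I)
\end{equation}
holds for all $I,J$ if and only if $M$ is a Lax module.
\end{proposition}
\begin{proof}
Put $B_k^\pm(I)=f_k+ig_kK_k^{\pm1}Q_k(I)$. The phase rule applies to the pairs $(K_j^{-1},f_k)$ and $(f_j,K_k)$. Hence, for fixed $I$, the product rule gives
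\[
S^-\bar P=E_{\sum_kB_k^-(I)\bar Q_k}\,,\qquad \bar PS^+=E_{\sum_kB_k^+(I)\bar Q_k}\,.
\]
Since $P(I)$ commutes with the $\bar Q_k$, equation \eqref{YB} holds if all the operators
\[
C_k(I)=P(I)B_k^-(I)-B_k^+(I)P(I)
\]
vanish. Let $I=I_1\cup I_2$ with $I_1\le I_2$. The phase rule for $(e_j,K_k^{-1})$ shows that $P(I_1)$ commutes with $K_k^{-1}Q_k(I_2)$. For $(K_k,e_j)$, it shows that $K_kQ_k(I_1)$ commutes with $P(I_2)$. Therefore
\begin{align*}
P(I)B_k^-(I)&=P(I_2)C_k(I_1)+P(I_2)\big(B_k^-(I_2)+ig_kK_kQ_k(I_1)\big)P(I_1)\\
&=P(I_2)C_k(I_1)+C_k(I_2)P(I_1)+B_k^+(I)P(I)\,,
\end{align*}
that is,
\begin{equation}\label{cocycle}
C_k(I)=P(I_2)C_k(I_1)+C_k(I_2)P(I_1)\,.
\end{equation}
On the other hand, \eqref{mult} gives
\begin{equation}\label{first}
C_k(I)=\sum_j\Big([e_j,f_k]-i\delta_{jk}g_j(K_j-K_j^{-1})\Big)Q_j(I)+O(|I|^{2\eta})\,.
\end{equation}
Suppose that \eqref{Lax} holds, and divide $I$ into $n$ equal parts. Then \eqref{cocycle} and \eqref{first} give $\|C_k(I)\|=O(n^{1-2\eta})$, so $C_k(I)=0$.

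For the converse, note that an additive function of $J$ which is $O(|J|^{2\eta})$ vanishes. So \eqref{YB} implies $\sum_kC_k(I)\bar Q_k(J)=0$. On the summand $\nu=0$, the linear independence of the $\bar Q_k(J)\Omega$ gives $C_k(I)=0$. The same two steps, applied to \eqref{first}, give \eqref{Lax}.
\end{proof}

\begin{proposition}\label{edge}
On a future directed edge, $L^{M\otimes M'}=L_1L_2$ if $u$ varies, and $L^{M\otimes M'}=L_2L_1$ if $v$ varies.
\end{proposition}
\begin{proof}
The operator $D$ of $M\otimes M'$ is $D_{12}=D_1D_2$, and all operators $D$ commute. If $u$ varies,
\[
L_1L_2=D_{12}(p)\,\big[D_2(p)^{-1}P_1D_2(p)\big]\big[D_1(p')^{-1}P_2D_1(p')\big]\,D_{12}(p')^{-1}\,.
\]
By \eqref{DV}, the brackets are $E_A$ and $E_B$ with $A=\sum_j(e_j\otimes K_j^{1/2})Q_j$ and $B=\sum_k(K_k^{-1/2}\otimes e_k)Q_k$. When the two matrices are exchanged, each tensor factor contributes $e^{i\pi\alpha_j\cdot\alpha_k/2}$. So the phase and product rules apply, and $E_AE_B=P^{M\otimes M'}$. If $v$ varies, the same computation for $L_2L_1$ gives $A=\sum_j(K_j^{-1/2}\otimes f_j)\bar Q_j$ and $B=\sum_k(f_k\otimes K_k^{1/2})\bar Q_k$. The two rules apply again.
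\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
(a) Consider a cell $O=I\times J$ with corners $p_S,p_W,p_E,p_N$, and write $S=S(O)$. Let $\Sigma$ contain the two past sides of $O$. The slice which follows the two future sides instead has scattering operator $SS_\Sigma$. Up to conjugation by $S_\Sigma$, the holonomies from $p_S$ to $p_N$ through $p_W$ and through $p_E$ are therefore
\begin{gather}
S^{-1}D(p_N)\,P\,\big[D(p_W)^{-1}SD(p_W)\big]\,\bar P\,D(p_S)^{-1}\,,\label{west}\\
S^{-1}D(p_N)\,\bar P\,\big[D(p_E)^{-1}SD(p_E)\big]\,P\,D(p_S)^{-1}\,.\nonumber
\end{gather}
By \eqref{DV}, the brackets equal $S^-$ and $S^+$. So the two holonomies agree exactly when \eqref{YB} holds. Two paths with the same ends lie on a common grid, and they are related by moves across cells and by cancelling edges traversed back and forth. Thus (a) follows from Proposition \ref{cell} and Lemma \ref{young}.

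(b) Let the paths be rightward. No edge of $\gamma'$ meets the open future of $\gamma$, and entries on different edges of one path commute. So the left-hand side of \eqref{fusion} is the ordinary product $T_1(\gamma)T_2(\gamma')$. By (a) we may replace $\gamma'$ by $\gamma$. The product then splits into factors $T_1T_2$, one for each edge. By Proposition \ref{edge}, each is the holonomy of $M\otimes M'$. On the edges with $v$ decreasing, we use $(L_2L_1)^{-1}=L_1^{-1}L_2^{-1}$.

Let the paths be future directed. Each has exactly one edge for each value of $\tau$ between its ends. The time ordered product is the product over $\tau$ of the corresponding pairs of edge factors. The order within a pair matters only on a common edge. If $\gamma=\gamma'$, the rule of Definition \ref{Tord} is the order of Proposition \ref{edge}, and \eqref{fusion} follows.

If $\gamma\neq\gamma'$, take a maximal stretch on which the paths are apart. There $\gamma$ begins with a step to the left and ends with a step to the right. So it passes through the corners $p_S,p_W,p_N$ of some cell, with $p_W\notin\gamma'$. Let $\epsilon,\epsilon'$ be the edges of $\gamma'$ at these two steps. They are not edges of $\gamma$, so the two steps contribute
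\[
T_2(\epsilon')\;T_1(p_N,p_W)\,T_1(p_W,p_S)\;T_2(\epsilon)\,.
\]
By (a) we may replace $p_W$ by $p_E$. In the new expression, $T_1$ stands to the left of $T_2$ on the step where it has $u$ increasing, and to the right on the step where it has $v$ increasing. This is the order of Definition \ref{Tord}, whether or not the new edges belong to $\gamma'$. The new pair is still ordered and encloses one cell fewer. By induction, \eqref{fusion} holds.

By \eqref{fusion}, the two time ordered products in \eqref{RTT} are the holonomies for $\Delta$ and for $\Delta^{\rm op}$. The matrix $R$ commutes with $S_\Sigma$ and $D_{12}$. So \eqref{RTT} holds for all pairs if and only if $R$ intertwines the corresponding operators $P$ and $\bar P$. This is the case if $R$ intertwines the generators. The converse follows from the first order terms, as at the end of the proof of Proposition \ref{cell}.

(c) For locality, choose a path inside the double cone and apply Section \ref{inter} to each edge. For covariance, let $\Lambda$ act on the sources and on both factors $\cK$. This unitary maps $D_w(p)$ to $D_w(\Lambda p)$, $Q_j(I)$ to $s^{h_j-1}Q_j(sI+u_0)$, and $\bar Q_j(J)$ to $s^{1-h_j}\bar Q_j(s^{-1}J+v_0)$. Hence it maps $S(O)$ to $S(\Lambda O)$, and the interacting operators for $\OO$ to those for $\Lambda\OO$. Since the algebra does not depend on $\OO$, this proves the claim.
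\end{proof}

The next two propositions connect $T$ with the familiar form of the inverse scattering method. The first shows that, at equal times, $T$ is the ordered exponential of the space Lax matrix.

\begin{proposition}\label{equal}
Let $p',p$ be the left and right ends of a segment $Z$ of the $x$-axis at time $t$. There are slices $\Sigma_n$ which approach this segment and for which $S_{\Sigma_n}$ converges in norm to an invertible operator $S_t$. Moreover,
\[
T^M(p,p')=S_t^{-1}D(p)\,E_A(Z)\,D(p')^{-1}S_t\,,\qquad A(Z)=\sum_j\big(e_jQ_j(t+Z)-f_j\bar Q_j(t-Z)\big)\,.
\]
\end{proposition}
\begin{proof}
Divide $Z$ into $2^n$ equal parts $Z_k$. Let $\Sigma_n$ follow the past sides of the double cones over the $Z_k$, and keep it fixed elsewhere. Passing from $\Sigma_n$ to $\Sigma_{n+1}$ adds $2^n$ cells, each with $S=1+O(2^{-2n\eta})$. As $2\eta>1$, both $S_{\Sigma_n}$ and its inverse converge. Now compute $T^M$ along $\Sigma_n$. The intermediate factors $D$ cancel, and $Z_k$ contributes $P\bar P^{-1}=1+A(Z_k)+O(|Z_k|^{2\eta})$. The product tends to $E_A(Z)$.
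\end{proof}

The second shows that the sources serve only to make the ends sharp.

\begin{proposition}\label{phys}
There are invertible operators $G(p)$, which depend only on the weight and are localized arbitrarily near $p$, such that the entries of the flat connection $\widetilde T(p,p')=G(p)T^M(p,p')G(p')^{-1}$ act on $\cH_0$. For given spacelike separated $p',p$, with $p$ on the right, they can be chosen so that $R\widetilde T_1\widetilde T_2=\widetilde T_2\widetilde T_1R$ on $\cH_0$ for every intertwiner $R$ as in Theorem \ref{mainth}.
\end{proposition}
\begin{proof}
Take a smooth probability density $\varrho$ supported in a short interval containing $0$. For $p=(u,v)$, put $\rho(y)=\varrho(y-u)$ and $\bar\rho(y)=\varrho(v-y)$. Let $O_p$ be the double cone over the corresponding equal time segment through $p$, and let $\sigma$ be a slice of $O_p$ through $p$. Define $G(p)$ on $M_w$ as
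\[
G_w=\big[\cW(-w\rho/2)\,\bar\cW(w\bar\rho/2)\,D_{-w}(p)\big]^\sigma\,.
\]
The bracket lies in $\cF(O_p)$. The entry of $T^M$ from $M_{w'}$ to $M_w$ creates the sources $w\delta_p-w'\delta_{p'}$, and the factors $G$ remove them. All factors satisfy $w=c-\bar c$, so $\widetilde T$ preserves $\cH_0$.

In a product $G_wG_{w'}$ the two phases from \eqref{DV} cancel, so $G_wG_{w'}=G_{w+w'}$. Hence $G_1G_2$ commutes with $R$. In the spacelike case, choose $O_p$ to the right of $p$ and $O_{p'}$ to the left of $p'$. The entries of $G(p)$, $T^M$ and $G(p')$ then commute with each other, and the $RTT$ relation passes to $\widetilde T$.
\end{proof}

Classically, flatness solves the characteristic initial value problem by a factorization of loops \cite{LS,Kr}. Operator versions of such formulas are known for Liouville theory \cite{GN}. Equation \eqref{YB} gives one for the massive models. Take $\OO=[0,\ell]^2$, $p=(u,v)\in\OO$ and $O=[0,u]\times[0,v]$, and work in the summand $\nu=0$. For a Lax module $M$, form the loop
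\[
F(\lambda)=P([0,u])\,\bar P([0,v])^{-1}
\]
in the module $M(\lambda)$. It contains only the free chiral fields on the two initial null lines. Let $\Pi$ be the projection onto the Hardy space of the disc $|\lambda|<1$, with values in $M\otimes\cK\otimes\cK$.

\begin{corollary}\label{RH}
There is a unique factorization $F(\lambda)=Y_-(\lambda)^{-1}\,\Gamma\,Y_+(\lambda)$ in which $\Gamma$ is constant, and $Y_\pm$ and their inverses are entire in $\lambda^{\pm1}$ with constant term $1$. The Toeplitz operator $\Pi F$ is invertible, and for a constant vector $\zeta$
\begin{equation}\label{Toep}
\big((\Pi F)^{-1}\zeta\big)(\lambda)=Y_+(\lambda)^{-1}\Gamma^{-1}\zeta\,.
\end{equation}
For smooth probability densities $\rho$ and $\bar\rho$ with compact supports in $[u,\infty)$ and $[v,\infty)$,
\begin{equation}\label{LS}
S(O)^{-1}\,e^{-iH\cdot(\varphi(\rho)+\bar\varphi(\bar\rho))}\,S(O)
=e^{-iH\cdot\bar\varphi(\bar\rho)}\;\Gamma\;e^{-iH\cdot\varphi(\rho)}\,.
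\end{equation}
\end{corollary}

The left-hand side of \eqref{LS} is the interacting field $e^{-iH\cdot\Phi}$ at $p$, regularized over an arbitrarily small region. The right-hand side is computed from free fields by the linear problem \eqref{Toep}.

\begin{proof}
Equation \eqref{YB} says that $F=(S^+)^{-1}\bar P^{-1}PS^-$. So we can take
\begin{equation}\label{factors}
Y_-=(S^+)^{-1}\bar PS^+\,,\qquad\Gamma=(S^+)^{-1}S^-\,,\qquad Y_+=(S^-)^{-1}PS^-\,.
\end{equation}
For any factorization of the stated kind, $Y_+^{-1}\Gamma^{-1}\Pi Y_-$ is the inverse of $\Pi F$, and $\Pi Y_-\zeta=\zeta$. This gives \eqref{Toep} and uniqueness. Finally, \eqref{exch} gives $e^{-iH\cdot\varphi(\rho)}S=S^-e^{-iH\cdot\varphi(\rho)}$ and $e^{-iH\cdot\bar\varphi(\bar\rho)}S^+=Se^{-iH\cdot\bar\varphi(\bar\rho)}$. These imply \eqref{LS}.
\end{proof}

\section{Examples}\label{ex}

\subsection{A unitary example: the sine-Gordon model}

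The equation $\phi_{tt}-\phi_{xx}+\frac{m^2}\beta\sin\beta\phi=0$ corresponds to \eqref{Lag} with $N=1$ and
\[
\alpha_1=-\alpha_0=\alpha=\beta\sqrt{\hbar/4\pi}\,,\qquad\alpha\Phi=\beta\phi\,,\qquad g_0=g_1=g=\frac{m^2}{4\hbar\beta^2}\,.
\]
Our standing assumption becomes $\hbar\beta^2<4\pi$. The operators $S$ and $S^\pm$ are unitary. Take $M=\C^2$ and $H=\alpha\sigma_3/2$, so that $K_1=K_0^{-1}=q^{\sigma_3}$ with $q=e^{i\hbar\beta^2/8}$. Put
\[
e_1=-\kappa\sigma_+\,,\qquad e_0=\kappa\sigma_-\,,\qquad f_1=\kappa\sigma_-\,,\qquad f_0=-\kappa\sigma_+\,.
\]
For $\kappa=m/4$, the form \eqref{W} in the module $M(\lambda)$ is exactly the Lax form of \cite[Section 4.1]{CS}. We write $T(\gamma;\lambda)$ for the quantum holonomy in $M(\lambda)$.

\begin{theorem}\label{SG}
The quantum sine-Gordon connection is flat if and only if
\begin{equation}\label{kappa}
\kappa^2=\frac{m^2}{16}\,\frac{\sin(\hbar\beta^2/8)}{\hbar\beta^2/8}\,.
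\end{equation}
In that case it satisfies \eqref{introRTT} for all ordered pairs of paths, with
\[
R(z)=\begin{pmatrix}a&&&\\&b&c&\\&c&b&\\&&&a\end{pmatrix},\qquad
a=\frac zq-\frac qz\,,\quad b=z-\frac1z\,,\quad c=\frac1q-q\,.
\]
The boost $(u,v)\mapsto(su,v/s)$ multiplies $\lambda$ by $s^{-1+\hbar\beta^2/8\pi}$.
\end{theorem}
\begin{proof}
We have $[e_1,f_0]=[e_0,f_1]=0$ and $[e_1,f_1]=-[e_0,f_0]=-\kappa^2\sigma_3$. So \eqref{Lax} reads $\kappa^2=2g\sin(\hbar\beta^2/8)$, which is \eqref{kappa}. On $M(\lambda)\otimes M(\mu)$, with $z=\lambda/\mu$, each of the four intertwining conditions reduces to the identities $a=bq+cz$ and $aqz=bz+cq$. Both hold. Now apply Theorem \ref{mainth}.
\end{proof}

We turn to the classical limit, with $\kappa>0$ given by \eqref{kappa}. Fix smooth real functions $\xi(u)$ and $\bar\xi(v)$. Let $\Omega_\hbar\in\cH_0$ be a coherent vector, obtained from the vacuum by Weyl operators, in which $V_{\pm\alpha}$ and $\bar V_{\pm\alpha}$ acquire the factors $e^{\pm i\beta\xi}$ and $e^{\pm i\beta\bar\xi}$ on $[0,\ell]$. The constant modes are uniformly distributed in this state. So we add constants $\vartheta,\bar\vartheta\in[0,2\pi/\beta]$ to $\xi,\bar\xi$, and regard all classical quantities as functions of these constants.

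Let $\phi$ be the classical solution on $\OO=[0,\ell]^2$ which equals $\xi+\bar\xi$ on the two past sides. Let $\ct(p,p';\lambda)$ be the holonomy of its Lax form, and put $\ct_{12}=\ct(\lambda)\otimes\ct(\mu)$. We say that a family of matrices of operators \emph{tends to} a classical family if, for every polynomial in the entries and their adjoints, the expectation in $\Omega_\hbar$ converges as $\hbar\to0$ to the average over $\vartheta,\bar\vartheta$ of the classical value.

\begin{theorem}\label{limit}
The factor $\Gamma$ of Corollary \ref{RH} tends to $\exp\big(-\frac{i\beta}2(\phi-\xi-\bar\xi)\sigma_3\big)$. Up to unitary gauge transformations which depend only on the total weight, $T(p,p';\lambda)$ tends to $\ct(p,p';\lambda)$. In the same gauges, for $\lambda^2\ne\mu^2$ and every ordered pair from $p'$ to $p$,
\begin{multline}\label{clim}
\frac1{i\hbar}\Big(\cT[T_1(\gamma;\lambda)T_2(\gamma';\mu)]-\cT[T_2(\gamma;\mu)T_1(\gamma';\lambda)]\Big)\\
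\text{tends to}\quad\int_{y\in\gamma}\ct_{12}(p,y)\,\cpb{W_1(\lambda)}{W_2(\mu)}(y)\;\ct_{12}(y,p')\,.
\end{multline}
\end{theorem}
\begin{proof}
Since $g$ is of order $1/\hbar$, we avoid $S$ and use the factorization. We treat together the Lax modules $M(\lambda)$ and $M(\lambda)\otimes M(\mu)$, and apply Corollary \ref{RH} to each with a further loop parameter. Their generators are continuous in $\hbar$ down to $\hbar=0$.

By \eqref{DV}, $D(p)$ commutes with $S(O)$. So \eqref{west} and \eqref{factors} give
\[
T(p,0)=\big[D(p)S^{-1}S^-\big]\,\Psi(p)\,D(0)^{-1}\,,\qquad\Psi(p)=Y_+\bar P\,.
\]
The bracket is unitary and depends only on the weight. Hence $T(p,p')$ is gauge equivalent to $\Psi(p)\Psi(p')^{-1}$, which preserves the summand $\nu=0$.

\emph{The classical factorization.} Define $P_0$, $\bar P_0$ and $F_0$ at $\hbar=0$ by replacing the vertex operators with $e^{\pm i\beta\xi}$ and $e^{\pm i\beta\bar\xi}$. Let $d=\exp(-i\beta(\xi-\bar\xi)\sigma_3/4)$, where $\sigma_3$ stands for its sum over the tensor factors. The classical holonomies along the past sides of $O$ are $d(p_E)P_0d(0)^{-1}$ and $d(p_W)\bar P_0d(0)^{-1}$. By classical flatness,
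\[
F_0=\big[\ct(p,p_E)\,d(p_E)\big]^{-1}\big[\ct(p,p_W)\,d(p_W)\big]\,.
\]
Here $\ct(p,p_W)$ is entire in the loop parameter, with constant term $e^{-i\beta(\phi(p)-\phi(p_W))\sigma_3/4}$. Likewise $\ct(p,p_E)$ is entire in the inverse parameter, with constant term $e^{i\beta(\phi(p)-\phi(p_E))\sigma_3/4}$. So $F_0$ has a factorization as in Corollary \ref{RH}, with $\Gamma_0=e^{-i\beta(\phi-\xi-\bar\xi)\sigma_3/2}$. The corresponding $\Psi_0(p)\Psi_0(p')^{-1}$ is a diagonal unitary gauge transform of the classical holonomy.

\emph{Convergence.} By \eqref{corr} and dominated convergence, the operators $Q_j(I)$ and $\bar Q_j(J)$ jointly tend to their classical versions. The neutrality condition in \eqref{corr} is the average over $\vartheta,\bar\vartheta$. It therefore suffices to approximate $\Gamma$ and $\Psi^{\pm1}$ in norm by polynomials in these operators, with coefficients continuous in $\hbar$, uniformly for small $\hbar\ge0$.

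Lemmas \ref{bound} and \ref{young} do this for $P^{\pm1}$ and $\bar P^{\pm1}$, hence for $F$. Since $S^\pm$ are unitary, the factors \eqref{factors} and their inverses are bounded uniformly in $\hbar$. So there is a constant $\beta_0$ which bounds the norms of $\mathsf F=\Pi F$ and $\mathsf F^{-1}$ for all small $\hbar\geq0$. The series
\[
\mathsf F^{-1}=\beta_0^{-2}\sum_{n\ge0}\big(1-\beta_0^{-2}\,\mathsf F^*\mathsf F\big)^n\,\mathsf F^*
\]
then converges uniformly. By \eqref{Toep}, we obtain the approximations for the Taylor coefficients of $Y_+^{-1}\Gamma^{-1}$. As $\Gamma$ is unitary, we also obtain them for $\Gamma$ and for the Taylor coefficients of $Y_+^{\pm1}$. Cauchy's estimates control the tails of these series uniformly. This proves the first two claims. By \eqref{fusion}, it also shows that $\cT_{12}=\cT[T_1(\gamma;\lambda)T_2(\gamma';\mu)]$ tends to $\ct_{12}$.

\emph{The bracket.} Expanding in $\hbar$ gives $a^{-1}R=1-i\hbar\,r+O(\hbar^2)$, where
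\[
r=-\frac{\beta^2}{16}\frac{\lambda^2+\mu^2}{\lambda^2-\mu^2}(1-\sigma_3\otimes\sigma_3)
+\frac{\beta^2}8\frac{\lambda\mu}{\lambda^2-\mu^2}(\sigma_1\otimes\sigma_1+\sigma_2\otimes\sigma_2)
\]
is the $r$-matrix for which \eqref{CSbr} is proved in \cite[Theorem 4.1]{CS}. The norm of $\cT_{12}$ is bounded uniformly in $\hbar$. So by \eqref{introRTT}, the first line of \eqref{clim} equals $[r,\cT_{12}]+O(\hbar)$ in norm. Since $r$ commutes with the gauge factors, it tends to $[r,\ct_{12}]$. Finally,
\[
d_y\big(\ct_{12}(p,y)\,r\,\ct_{12}(y,p')\big)=\ct_{12}(p,y)\,[r,W_1+W_2]\,\ct_{12}(y,p')\,.
\]
Integrating along $\gamma$ and using \eqref{CSbr} gives \eqref{clim}.
\end{proof}

\subsection{Non-unitary examples: the affine Toda theories}

Let the $\alpha_j$ be a common real multiple of the simple roots of an affine Lie algebra $\hat{\mathfrak g}$, projected to the finite-dimensional root space, with $|\alpha_j|^2<1$. Then \eqref{Lag} is the affine Toda theory with imaginary coupling. Apart from sine-Gordon, its potential is not real, so Proposition \ref{Smat} gives only an invertible $S$. Unitarity was not used in Section \ref{main}.

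Put $q_j=e^{i\pi h_j}$. Consider a finite-dimensional module of $U_q(\hat{\mathfrak g})$, graded by weights, with Chevalley generators $E_j,F_j$. Then
\[
e_j=E_j\,,\qquad f_j=ig_j(q_j-q_j^{-1})F_j
\]
satisfy \eqref{Lax}. So every such module defines a flat quantum connection, and every $R$-matrix between two of them satisfies \eqref{RTT}. Corollary \ref{RH} expresses $e^{-iw\cdot\Phi}$ through free fields, for each weight $w$ of the module. For $\widehat{\mathfrak{sl}}_n$ one can take $M=\C^n$, with $E_j$ and $F_j$ the matrix units in positions $(j,j+1)$ and $(j+1,j)$ modulo $n$. Then $R$ is Jimbo's trigonometric matrix \cite{Ji}.

\section*{Conclusions}

For the sine-Gordon model with $\hbar\beta^2<4\pi$, the flat connection and the covariant $r$-matrix structure both survive quantization. The Lax form acquires the correction \eqref{kappa}, and the spectral parameter acquires an anomalous Lorentz weight. The $dx$ and $dt$ components of \eqref{CSbr} come from the single relation \eqref{introRTT} in a single quantum theory.

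Our method does not reach $4\pi\le\hbar\beta^2<8\pi$. At $4\pi$ the H\"older exponent is $1/2$, and beyond it Lemma \ref{bound} fails. Unbounded operators are also needed for real coupling and for the nonrelativistic examples of \cite{CS}.

The results concern bounded regions of spacetime. We have not constructed a vacuum state of the interacting theory, nor the limit of the holonomy over the whole line, which should give the quantum scattering data.

Finally, some non-abelian vertex operators are bounded as well \cite{Re}, and solutions of the commutation condition are known for perturbed minimal models \cite{ARW}. It would be interesting to extend Theorem \ref{mainth} to that setting, and from there to non-ultralocal models such as complex sine-Gordon.

\begin{thebibliography}{99}
\bibitem{ARW} F. Ambrosino, I. Runkel, G.M.T. Watts, \emph{Non-local charges from perturbed defects via SymTFT in 2d CFT}, arXiv:2504.05277; \emph{Translation invariant defects as an extension of topological symmetries}, arXiv:2511.02007.
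\bibitem{ACDK} J. Avan, V. Caudrelier, A. Doikou, A. Kundu, \emph{Lagrangian and Hamiltonian structures in an integrable hierarchy and space-time duality}, Nucl. Phys. B 902 (2016), 415.
\bibitem{BFR} D. Bahns, K. Fredenhagen, K. Rejzner, \emph{Local nets of von Neumann algebras in the sine-Gordon model}, arXiv:1712.02844.
\bibitem{BaR} D. Bahns, K. Rejzner, \emph{The quantum sine-Gordon model in perturbative AQFT}, arXiv:1609.08530.
\bibitem{BLZ} V.V. Bazhanov, S.L. Lukyanov, A.B. Zamolodchikov, \emph{Integrable structure of conformal field theory}, I and III, Commun. Math. Phys. 177 (1996), 381, and 200 (1999), 297.
\bibitem{BLZ4} V.V. Bazhanov, S.L. Lukyanov, A.B. Zamolodchikov, \emph{Quantum field theories in finite volume: excited state energies}, Nucl. Phys. B 489 (1997), 487.
\bibitem{BuR} D. B\"ucher, I. Runkel, \emph{Integrable perturbations of conformal field theories and Yetter-Drinfeld modules}, arXiv:1211.4726.
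\bibitem{CK} V. Caudrelier, A. Kundu, \emph{A multisymplectic approach to defects in integrable classical field theory}, JHEP 02 (2015), 088.
\bibitem{CS} V. Caudrelier, M. Stoppato, \emph{A connection between the classical $r$-matrix formalism and covariant Hamiltonian field theory}, J. Geom. Phys. 148 (2020), 103546.
\bibitem{CS2} V. Caudrelier, M. Stoppato, \emph{Multiform description of the AKNS hierarchy and classical $r$-matrix}, J. Phys. A 54 (2021), 235204.
\bibitem{CSV} V. Caudrelier, M. Stoppato, B. Vicedo, \emph{On the Zakharov-Mikhailov action: 4d Chern-Simons origin and covariant Poisson algebra of the Lax connection}, Lett. Math. Phys. 111 (2021), 82.
\bibitem{CWY} K. Costello, E. Witten, M. Yamazaki, \emph{Gauge theory and integrability, I}, arXiv:1709.09993; K. Costello, M. Yamazaki, \emph{Gauge theory and integrability, III}, arXiv:1908.02289.
\bibitem{DF} A. Doikou, I. Findlay, \emph{An algebraic approach to discrete time integrability}, arXiv:2009.01013.
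\bibitem{FV} L.D. Faddeev, A.Yu. Volkov, \emph{Quantum inverse scattering method on a spacetime lattice}, Theor. Math. Phys. 92 (1992), 837.
\bibitem{FPM} D. Feyel, A. de La Pradelle, G. Mokobodzki, \emph{A non-commutative sewing lemma}, Electron. Commun. Probab. 13 (2008), 24.
\bibitem{GN} J.-L. Gervais, A. Neveu, \emph{New quantum treatment of Liouville field theory}, Nucl. Phys. B 224 (1983), 329.
\bibitem{Ji} M. Jimbo, \emph{Quantum $R$ matrix for the generalized Toda system}, Commun. Math. Phys. 102 (1986), 537.
\bibitem{Kr} I.M. Krichever, \emph{An analogue of d'Alembert's formula for the equations of the principal chiral field and for the sine-Gordon equation}, Soviet Math. Dokl. 22 (1980), 79.
\bibitem{LS} A.N. Leznov, M.V. Saveliev, \emph{Group-theoretical methods for integration of nonlinear dynamical systems}, Birkh\"auser, 1992.
\bibitem{MT} C. Meneghelli, J. Teschner, \emph{Integrable light-cone lattice discretizations from the universal $R$-matrix}, arXiv:1504.04572.
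\bibitem{Re} K.-H. Rehren, \emph{Bounded Bose fields}, arXiv:hep-th/9605156.
\bibitem{RT} D. Ridout, J. Teschner, \emph{Integrability of a family of quantum field theories related to sigma models}, Nucl. Phys. B 853 (2011), 327.
\bibitem{Ru} I. Runkel, \emph{Non-local conserved charges from defects in perturbed conformal field theory}, arXiv:1004.1909.
\bibitem{FST} E.K. Sklyanin, L.A. Takhtajan, L.D. Faddeev, \emph{Quantum inverse problem method. I}, Theor. Math. Phys. 40 (1979), 688.
\bibitem{Yo} L.C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936), 251.
\bibitem{Za} F. Zanello, \emph{Renormalization of higher currents of the sine-Gordon model in pAQFT}, arXiv:2305.08827.
\end{thebibliography}

\end{document}
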